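# Exact localization length of a strongly disordered superlattice under low-frequency driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the localization length of a disordered superlattice in an ac field, in the limit of strong disorder $W$ with $W\omega$ fixed. It converges to an explicit average of Landau–Zener amplitudes, while the undriven length tends to zero. For a harmonic field, the formula gives the optimal amplitude and shows that the maximal length grows strictly with $1/\omega$. For a field of sawtooth shape the length is of order $\exp(2\pi^2/W\omega)$. We also prove that, at any fixed disorder, a suitably shaped field of long period makes the localization length arbitrarily large.

---

Disorder confines the electrons of a one-dimensional lattice, and the confinement tightens as the disorder grows. When the spread $W$ of the site energies far exceeds the hopping, the localization length is only $\lambda_0\sim1/\ln W$ lattice periods. It is natural to ask how much of this effect an external field can undo.

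A fast ac field multiplies the hopping by a Bessel function and strengthens localization [1,2]. Martinez and Molina [3,4] found numerically that a slow field acts in the opposite way. In their data the localization length $\lambda$ is largest at an optimal amplitude, and this maximum grows with $1/\omega$. Later studies described the enhancement through Floquet channels [5] and Landau–Zener crossings [6,7], using scaling arguments and simulations. Ducatez and Huveneers [8] proved that localization survives above a threshold frequency. We know of no published formula for $\lambda$ under strong, slow driving, and of no published proof of the enhancement.

In this letter we give both at strong disorder. The field brings each pair of neighboring sites into resonance twice per period, which turns the chain into a network of crossings. Networks of this kind are familiar from driven rings [9,10]. The main difficulty is that an infinite chain contains places where crossings overlap or cancel. The network description fails there, and we must prove that these places do not control $\lambda$.

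We use the Hamiltonian of Ref. [3], with $\hbar=1$ and miniband width 4, but allow a general waveform:

$$H(t)=-\sum_j\big(|j+1\rangle\langle j|+|j\rangle\langle j+1|\big)+\sum_j[\epsilon_j+jF(t)]\,|j\rangle\langle j| .\tag{1}$$

The $\epsilon_j$ are independent and uniform on $[-W/2,W/2]$. The field $F$ has zero mean and period $T=2\pi/\omega$. For an interval $I=[i,k]$, the end-to-end Floquet–Green operator

$$G_I(z)=\langle k|(H_I(t)-i\partial_t-z)^{-1}|i\rangle$$

acts on periodic functions of time. Its matrix elements are the sideband amplitudes of Ref. [3]. We define

$$\frac1\lambda=-\lim_{L\to\infty}\frac1L\int_0^\omega\frac{dE}{\omega}\,\big\langle\ln\|G_{[1,L]}(E)\|\big\rangle .\tag{2}$$

Thus we select the least localized channel and average over one Floquet zone, whereas Ref. [3] evaluates one matrix element at $E=0$. We study the limit

$$F(t)=Wf(\omega t),\qquad \omega=\Omega/W,\qquad W\to\infty,\tag{3}$$

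with $\Omega>0$ and the real-analytic waveform $f$ fixed. Call $f$ *admissible* if it takes every value in $[-1,1]$ exactly twice per period, with nonzero derivative.

Put $y_j=(\epsilon_j-\epsilon_{j+1})/W$. The detuning $d_j(t)=F(t)-Wy_j$ of bond $j$ then vanishes twice per period, at rates $v_\pm=\Omega|f'|$ that depend on $y_j$. The Landau–Zener amplitudes [11] to remain and to hop are

$$r_\pm=e^{-\pi/v_\pm},\qquad q_\pm=(1-r_\pm^2)^{1/2}.$$

**Theorem.** *Let $f$ be admissible, and let $\mathcal E$ be the event $(y_1-y_0)(y_1-y_2)>0$. In the limit (3), $\lambda\to\Lambda$, where*

$$\frac1\Lambda=-\Big\langle \mathbf 1_{\mathcal E}\ln\max(q_+r_-,\,r_+q_-)+(1-\mathbf 1_{\mathcal E})\ln\max(q_+,q_-)\Big\rangle\tag{4}$$

*and the amplitudes are evaluated at $y_1$.*

We prove (4) first for short chains, then for chains of length polynomial in $W$, and then for the infinite chain. Its consequences follow the proof.

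We begin by leaving the real axis, in the manner of Herman [12]. Let $U$ be the propagator of $[1,L]$ over one period, and let $D=\det(1-e^{izT}U)$. Then $DG$ is entire in $z=E+i\eta$, and $\ln\|DG\|$ is subharmonic and periodic in $E$. Its zone average is therefore convex in $\eta$. The zone average of $\ln|D|$ is $LT\max(-\eta,0)$, and $\|G\|\le1/|\eta|$, so the slopes of this convex function lie in $[-LT,0]$. Hence, for $\eta>0$,

$$0\le\frac1L\int_0^\omega\frac{dE}\omega\,\ln\frac{\|G_{[1,L]}(E)\|}{\|G_{[1,L]}(E+i\eta)\|}\le\eta T.\tag{5}$$

We fix $\kappa\in(0,1)$, take $\eta=\kappa/T$ and $0\le E\le\omega$, and send $\kappa\to0$ at the end. Constants $C,c>0$ depend only on $f,\Omega,\kappa$. All estimates are uniform in $E$, and $W$ is large.

Write $g(I)=\ln\|G_I\|$, and let $g_2(I)$ be the logarithm of the product of the two largest singular values of $G_I$. We allow complex site energies with $\operatorname{Im}\epsilon_j\le\eta/2$. A periodic source $\psi_0$ produces in $[1,n]$ the periodic solution of

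$$i\dot\psi_j=(\epsilon_j-z+jF)\psi_j-\psi_{j-1}-\psi_{j+1},\qquad\psi_{n+1}=0,\tag{6}$$

and $\psi_n=G_{[1,n]}\psi_0$.

For $I=[i,k]$, the map $A_I:\psi_{i-1}\mapsto\psi_k$ is a block of the resolvent of $[i,n]$. If $J$ follows $I$, then $A_{I\cup J}=A_JA_I$. By the resolvent identity, each of $A_I,G_I$ is the other times an operator of norm at most $1+4/\eta^2$. Their singular values thus agree within a factor $K=W^6$, which also bounds their norms. Consequently

$$g(I\cup J)\le g(I)+g(J)+\ln K,\tag{7}$$

and the same holds for $g_2$ with $2\ln K$.

Translating an interval is a gauge transformation, so Kingman's theorem applies. The limit $\gamma(z)=-\lim g([1,n])/n$ exists almost surely and in the mean. This argument works for every $\eta>0$, and with (5) it shows that the limit (2) exists. For any set $S$ of sites, (7) also gives

$$g([1,n])\le\hat g(S):=\sum_{I}g(I)+3|S|\ln K,\tag{8}$$

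where $I$ runs over the components of $[1,n]\setminus S$. The right side does not depend on the energies in $S$.

Since $f$ is analytic and nonconstant, there is $\mu\in(0,1/4]$ such that $\{|f-y|\le x\}$ has measure at most $Cx^{2\mu}$ per period, for all $y$. We set

$$w=W^{\mu/20},\quad\delta=w^{-1/4000},\quad a=2\ln(1/\delta),\quad n_0=\lceil\ln^2W\rceil,\quad \ell_0=n_0\lceil W^{40}\rceil,$$

and define the truncated exponent

$$\Gamma(n)=-\frac1n\big\langle\max\{g([1,n]),-5an\}\big\rangle .$$

We now construct the network. Call real energies *separated* if the numbers $s_j=d_j-d_{j-1}=\epsilon_{j+1}-2\epsilon_j+\epsilon_{j-1}$ satisfy $|s_j|\ge w^2$. We allow $|y_j|\le1+o(1)$. We also allow extra absorption, replacing $-z$ at site $j$ by $\xi_j$, with $|\xi_j|\le C/w^2$ and $\operatorname{Im}\xi_j\le-\eta$.

Each of $d_j$ and $d_j+d_{j+1}$ has two zeros per period, and its modulus is comparable to the distance from the nearest zero. Around each zero of $d_j$ we place a window of half-width $w$. Windows of adjacent bonds are disjoint. Put

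$$M_j=\max_{k\ge j}\sup_t|\psi_k|,\qquad \psi_j=\phi_je^{-i\int(\epsilon_j+jF)},\qquad \Theta_j=\int d_j .$$

Let $j\ge4$ and $m=M_{j-3}$. Outside the windows of bonds $j-1$ and $j$, the function

$$\tilde\phi_j=\phi_j+e^{-i\Theta_j}\phi_{j+1}/d_j-e^{i\Theta_{j-1}}\phi_{j-1}/d_{j-1}$$

differs from $\phi_j$ by $O(m/w)$. Up to a remainder whose modulus integrates to $O(m/w)$, it obeys

$$\dot{\tilde\phi}_j=-i\Big(\xi_j-\frac1{d_j}+\frac1{d_{j-1}}\Big)\tilde\phi_j+\frac{ie^{-i(\Theta_j+\Theta_{j+1})}}{d_j}\phi_{j+2}-\frac{ie^{i(\Theta_{j-1}+\Theta_{j-2})}}{d_{j-1}}\phi_{j-2}.\tag{9}$$

Terms belonging to absent bonds are omitted.

The last two terms also contribute $O(m/w)$. Consider the first of them. The inequality $|d_j+d_{j+1}|\le w$ holds for a time $O(w)$, during which $|d_j|\ge w^2/3$. Elsewhere we integrate by parts, using $|\dot\phi_{j+2}|\le Cm$. One of $|d_j|$ and $|d_j+d_{j+1}|$ is always at least $w^2/3$, so this gives $O(mw^{-2}\ln W)$. The other term is treated identically.

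Inside a window of bond $j$ we have $|d_{j\pm1}|\ge w^2/2$. One integration by parts removes the couplings to sites $j-1$ and $j+2$, with error $O(m/w)$. Dropping $\xi$ costs $O(m/w)$, and linearizing $d_j$ costs $O(mw^3/W)$. What remains is a unitary $2\times2$ *gate*, the Landau–Zener propagator over $[-w,w]$. The moduli of its entries tend to $r_\pm$ and $q_\pm$.

Cut the time circle of each site into *wires* at the crossing times of its bonds. A wire multiplies the amplitude by

$$\exp\Big[-i\int(\epsilon_j+\xi_j+jF)\,dt+i\int'\big(d_j^{-1}-d_{j-1}^{-1}\big)dt\Big],$$

where the prime excludes the windows. We have shown that the amplitudes at the window edges, transported freely to the crossing times, satisfy the equations of this network of gates and wires with errors $O(M_{j-3}/w)$.

An interior site $j$ has four wires. One leads forward from bond $j-1$ to bond $j$ and lasts $O(|s_j|)$. One leads backward. The other two are *arcs*, of duration at least $cT$, each joining the two gates of a single bond. At an end site, we call the wire on which $F$ is larger the arc.

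Bond $j$ therefore has two gates and two arcs. Let $u$ be the gate at which the forward wire arrives and $u'$ the other gate, with indices $0,1$ for sites $j,j+1$. Let $\alpha,\beta$ be the factors of the arcs on these two sites. For an interior bond, the arcs run in parallel exactly when $y_j$ is a local extremum of the sequence $y$. Otherwise they form a loop. Eliminating the arcs gives the transmission amplitude $N_j/(1-h_j)$, with

$$\begin{aligned}
N_j&=u'_{10}\alpha u_{00}+u'_{11}\beta u_{10},& h_j&=0 &&\text{(parallel)},\\
N_j&=u_{10}+\alpha\beta u'_{10}\det u,& h_j&=\alpha\beta u_{01}u'_{10}&&\text{(loop)}.
\end{aligned}\tag{10}$$

Let $x_j$ be the amplitude at the start of the forward wire on site $j$, and let $x_1$ be the amplitude entering bond 1. In the ideal network,

$$x_{j+1}=\tau_jx_j,\qquad\tau_j=\frac{e_jN_j}{(1-h_j)(1-h'_j)} .\tag{11}$$

Here $e_j$ is the factor of the forward wire, with $e_1=1$. The number $h'_j$ is the round-trip amplitude between bond $j$ and the network to its right.

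Closed paths last a whole number of periods. So $h_j$ and $h_j'$ are holomorphic functions of $e^{izT}$ in the unit disc, bounded by 1 and zero at the origin. It follows that $|h_j|,|h'_j|\le e^{-\kappa}$, and that $\ln|1-h_j|$ and $\ln|1-h'_j|$ have zero zone average.

The number $N_j$ has up to four versions, depending on whether the chain is cut just before site $j$ or just after site $j+1$. Call a separated chain *regular* if $|e_j|\ge c$ and all versions satisfy $|N_j|\ge\delta$. Subintervals of a regular chain are regular, and $c\delta\le|\tau_j|\le C$.

**Lemma 1.** *A regular chain of length $n\le n_0$ satisfies*

$$g=\sum_j\ln|\tau_j|+O(\ln W)\ge-an-C\ln W,\qquad g_2\le-100an+C\ln W.$$

*Proof.* The case $n=1$ is immediate. The network contracts by $e^{-\kappa}$ per period, so errors add up with a bounded factor. Applying this to the part of the network fed by $x_j$ gives, for $4\le j<n$,

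$$|x_{j+1}-\tau_jx_j|\le w^{-1/2}M_{j-3},\qquad M_{j+1}\le C|x_j|+w^{-1/2}M_{j-3}.\tag{12}$$

Say that the solution *locks* at $j$ if $M_{j-3}\le w^{1/4}|x_j|$. In that case, for $k\ge j$,

$$M_{k-3}\le w^{1/3}|x_k|,\qquad x_{k+1}=\tau_kx_k\,[1+O(w^{-1/7})].\tag{13}$$

The second relation follows from the first and (12). The first follows by induction. For $k\le j+3$ use $M_{k-3}\le Cw^{1/4}\delta^{-3}|x_k|$, and afterwards use $M_{k-3}\le C|x_{k-4}|\le C\delta^{-4}|x_k|$.

Where the solution does not lock, (12) gives $M_{j+1}\le Cw^{-1/4}M_{j-3}$. Hence $M_j\le w^{1-j/17}M_1$ up to the first locking index, or up to $n$ if there is none. This decay is faster than that of $\prod|\tau_k|$. Since $M_1\le C\sqrt T\|\psi_0\|_2$ and $\|\psi_n\|_2\le\sqrt TM_n$, we obtain $\|G\|\le W^C\prod|\tau_k|$.

The sources with $x_n=0$ form a subspace of codimension at most one. By (13), such a solution either never locks or has $M_n=0$. The second singular value is therefore at most $W^Cw^{-n/17}$, which gives the bound on $g_2$.

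For the lower bound on $g$, take $\psi_0=e^{-i\int(\epsilon_1+F)}$ on the unit time interval just before the entry window of bond 1, and zero elsewhere. The derivation of (12) then applies to all $j\ge1$, with $M_k$ replaced by $m=\max(1,M_1)$ for $k\le1$.

The source changes the amplitude of its wire by a quantity of modulus $1+O(m/w)$. The amplitude returning from the network is at most $C|x_1|+w^{-1/2}m$. Thus $m\le C|x_1|$, the solution locks at 1, and $|x_n|\ge c\prod|\tau_k|$. Finally, $|\psi_n|$ has Lipschitz constant $CM_{n-1}$, so $\|\psi_n\|_2^2\ge|x_n|^2/w$. ∎

We can now evaluate $\Gamma(n_0)$. Take $\xi_j=-z$, and let $\chi_j$ be the relative phase of the two terms of $N_j$. Both terms have modulus at least $c$. Because $d_j$ vanishes at the crossings, the motion of the crossing times does not contribute to the derivative of the dynamical phase. The gate phases and the primed integrals have gradients $O(1)$.

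Hence the derivatives of $\chi_j$ with respect to $\epsilon_j$ and $\epsilon_{j+1}$ equal, up to sign and $O(1)$, the durations of the two arcs. They are of order $T$, and all other derivatives are $O(1)$. In particular, $|N_j|<5\delta$ has probability $O(\delta)$. Since $|s_j|<3w^2$ has probability $O(w^2/W)$, the chain $[1,n_0]$ is regular with probability $1-O(n_0\delta)$.

When $\epsilon_{j+1}$ runs through an interval of length $W^{-1/2}$, the phase $\chi_j$ makes of order $W^{1/2}$ turns. It is linear there, and the two moduli are constant, up to $O(W^{-1/2})$. In averaging $\ln\max(|N_j|,\delta)$ we may therefore treat $\chi_j$ as uniform. Jensen's formula gives the logarithm of the larger modulus in (10), up to $o(1)$.

The denominators in (11) drop out of the zone average, as in the random-phase argument of Ref. [13]. Damping on the wires contributes $O(\kappa)$ per site, with an absolute constant. Irregular chains contribute $O(n_0\delta\ln W)$. Thus

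$$\int_0^\omega\frac{dE}\omega\,\Gamma(n_0)=\frac1\Lambda+O(\kappa)+o(1).\tag{14}$$

By (7), $\gamma(z)\ge\Gamma(n_0)-o(1)$. It remains to prove the opposite inequality. We use the following variant of the avalanche principle [14] and of the domination criterion of Ref. [15].

**Lemma 2.** *Let $a'\ge1$, $b\ge a'+\ln K$ and $\ell\ge15b/a'$. Suppose every subinterval of a chain with $|I|\le\ell$ satisfies*

$$g(I)\ge-a'|I|-b,\qquad g_2(I)\le-20a'|I|+b.\tag{15}$$

*Then $g(I\cup J)\ge g(I)+g(J)-16b$ for all adjacent subintervals, of any length.*

*Proof.* We show by induction on $|I|+|J|$ that

$$\varrho(I,J):=\frac{\|A_JA_I\|}{\|A_J\|\,\|A_I\|}\ge e^{-13b}.$$

Cut an interval of length $k$ into pieces of length $\ell$ and a remainder. This shows that the second singular value $\sigma_2$ of its operator $A$ is at most $e^{-9a'k+2b}$. If $k<|I|+|J|$, the induction hypothesis also gives $\|A\|\ge e^{-2a'k-2b}$.

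For operators $X,Y,Z$, replacing $Y$ by its best rank-one approximation yields

$$\frac{\|ZYX\|}{\|ZY\|\|X\|}\ge\frac{\|YX\|}{\|Y\|\|X\|}-\frac{3\|Z\|\sigma_2(Y)}{\|ZY\|}.$$

So extending $J$ at its far end, from length $k$ to $k+1$, lowers $\varrho$ by at most $3e^{7b-7a'k}$. Taking adjoints gives the same for $I$.

Start from the parts of $I$ and $J$ within $k_0=\lceil3b/a'\rceil$ sites of the cut. For these, (15) gives $\varrho\ge e^{-2a'k_0-4b}\ge e^{-12b}$. All extensions together cost at most $7e^{7b-7a'k_0}$, which is less than $\frac12e^{-2a'k_0-4b}$. This closes the induction. Passing from $A$ to $G$ costs $3\ln K\le3b$. ∎

By Lemma 1, Lemma 2 applies to every regular chain, with $a'=a$, $\ell=n_0$ and $b=C\ln W$. To reach irregular chains we continue analytically in the energies of the offending sites. We need four facts.

(i) *Cartan's estimate* [16]. Let $\mathcal U$ be the logarithm of the norm of a holomorphic function. Suppose $\mathcal U\le0$ on $|\zeta-\zeta_1|\le6r$ and $\mathcal U(\zeta_1)\ge-B$. Then, for $R\ge1$, we have $\mathcal U\ge-CRB$ at the real points of $|\zeta-\zeta_1|\le r$, outside a set of length $re^{-R}$. For operators, apply the scalar result to a matrix element that attains the norm at $\zeta_1$.

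(ii) Suppose instead that $\mathcal U\le0$ on $\operatorname{Im}\zeta\ge-s$, where $0<s<1$, and that $\mathcal U(0)\ge-B$. Then $\mathcal U\ge-CRB/s^2$ on $[-3,3]$, outside a set of length $e^{-R}$. Indeed, the Poisson inequality on the line $\operatorname{Im}\zeta=-s/20$ supplies a point with $\mathcal U\ge-CB/s^2$ within $s/10$ of each point of $[-3,3]$. Apply (i) there with $r=s/7$.

(iii) Let $Q\subset\mathbb R^k$ be a cube of side $\rho$, and let $0<p_j-\epsilon_j\le4W$ for all $\epsilon\in Q$. Suppose a subset of $Q$ meets each segment $p+\zeta(\epsilon-p)$, $0\le\zeta\le1$, in a set of $\zeta$ of length at most $e^{-R}$. Then its relative volume is at most $4kWe^{-R}/\rho$. This follows by integrating over the cones from $p$ to the $k$ lower faces of $Q$.

(iv) Changing one site energy from one real value to any other changes $\ln|D|$ by at most $CW^{1-\mu}$.

To prove (iv), suppose $\|Y\|\le m$ and $\dot Y=\pm i\,d(t)Y+O(m)$, where $d$ is $F$ or $2F$ plus a constant. Integrate by parts where $|d|\ge\sqrt W$, and use the definition of $\mu$ elsewhere. On any interval of length at most $T$ this gives

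$$\Big\|\int Y\,dt\Big\|\le CmW^{1-\mu}.\tag{16}$$

Let $U_c$ be the propagator with the site in question disconnected. Duhamel's formula writes $U-U_c$ as at most four such integrals in trace norm, with $Y=U(T,t)|k\rangle\langle k'|U_c(t,0)$. Disconnecting the site thus changes $\ln|D|$ by at most $\|U-U_c\|_1/(e^\kappa-1)\le CW^{1-\mu}$. The isolated site contributes $O(1)$ whatever its energy, which proves (iv).

**Lemma 3.** *Let $b_0=\sqrt\delta\,\ell_0$. For each $n\le\ell_0$, we have $g([1,n])\ge-2an-b_0/2$ with probability at least $1-\ell_0^{-13}$. Moreover, $\Gamma(\ell_0)\le\Gamma(n_0)+o(1)$.*

*Proof.* Divide the space of energies into cubes of side $\rho\asymp W^{-3}$, and condition on the cube containing $\epsilon$. Starting from its upper corner, we build a point $p$ in two passes from left to right.

In the first pass, whenever $|s_j|<2w^2$, raise $\epsilon_j$ by an amount in $[w^2,12w^2]$ so that $|s_{j-1}|,|s_j|,|s_{j+1}|\ge2w^2$. This is possible because the forbidden amounts have total length at most $10w^2$. The raised sites form a set $S_1$. No two of them are adjacent, and each ends with $|s_j|\le26w^2$.

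In the second pass, consider the bonds that do not touch $S_1$. Whenever a version of $|N_j|$ is below $3\delta$, raise $\epsilon_{j+1}$ by at most $C\delta/T$ so that all versions of $|N_j|$ and $|N_{j+1}|$ are at least $3\delta$. Each version forbids only a length $O(\delta/T)$, and the other bonds are affected by $O(1/T)$. These raised sites form $S_2$. Put $S=S_1\cup S_2$.

The size of $S_1$ is at most the number of original $|s_j|$ below $3w^2$. The size of $S_2$ is at most $4|S_1|$ plus the number of locally separated bonds with an original $|N_j|$ below $5\delta$. These events have finite range of dependence. Chernoff's bound gives, except with probability $e^{-W}$,

$$|S_1|\le C\ell_0w^2/W,\qquad|S|\le C\delta\ell_0 .$$

Define $\epsilon^*$ to equal $\epsilon$ outside $S$, to equal $p$ on $S_2$, and to equal $p+\zeta_0(\epsilon-p)$ on $S_1$, where $\zeta_0=i/w^4$. Each site of $S_1$ now absorbs at a rate of order $w^{-2}$. Its forward wire lasts $O(w^2)$, so $|e_j|\ge c$. Its arcs are damped by $e^{-cT/w^2}$. For the two adjoining bonds, exactly one term of (10) survives, so $|N_j|\ge c$.

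Hence $\epsilon^*$ is regular. By Lemma 2, its value $g^*$ of $g([1,n])$ satisfies

$$g^*\ge-2an-C\ln W,\qquad g^*\ge\hat g(S')-C|S'|\ln W\quad(S'=S_1,\,S),\tag{17}$$

with $\hat g$ evaluated at $\epsilon^*$. We now restore the true energies, taking $R=\ln^2W$.

First vary the energies in $S_1$ along $p+\zeta(\epsilon-p)$, and set

$$\mathcal U(\zeta)=\ln\|DG\|-\hat g(S_1)-\ln\sup_{\zeta\in\mathbb R}|D| .$$

The function $DG$ is entire, and $\mathcal U\le0$ on the real axis by (8). Every propagator over at most one period, and every minor of $U$, is bounded by $\exp[T\sum_j(\operatorname{Im}\epsilon_j)_+]$. Solving (6) by Duhamel's formula and Cramer's rule expresses $DG$ through products of at most three such factors. The Phragmén–Lindelöf principle then gives

$$\mathcal U(\zeta)\le CWw^2|S_1|\max(-\operatorname{Im}\zeta,0).$$

In the upper half-plane $\ln|D|$ is bounded and harmonic. So (iv) and (17) give $\mathcal U(\zeta_0)\ge-C|S_1|W^{1-\mu}$.

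Let $s=W^{-\mu/2}=w^{-10}$. The Poisson inequality on the line $\operatorname{Im}\zeta=s$ yields a point $\zeta_1$ within $2s$ of 1 where

$$\mathcal U(\zeta_1)\ge-Cw^4|S_1|W^{1-\mu}/s\ge-C\ell_0w^{-4}.$$

On the disc of radius $18s$ about $\zeta_1$ we have $\mathcal U\le C\ell_0w^{-6}$. The segment meets the cube only for $\zeta\in[1-s,1]$. Thus (i) and (iii) show that, once $S_1$ is restored,

$$g\ge\hat g(S_1)-CR\ell_0w^{-4}\ge g^*-CR\ell_0w^{-4},\tag{18}$$

except with probability $W^Ce^{-R}$.

Next vary the energies in $S_2$ along $p+\zeta(\epsilon-p)$. For $|\zeta|\le6$ their imaginary parts stay below $\eta/2$, so $g\le\hat g(S)$. At $\zeta=0$, (17) and (18) give $g\ge\hat g(S)-C\delta\ell_0\ln W$. By (i) and (iii), the true chain satisfies

$$g\ge g^*-C\delta\ell_0\ln^3W,$$

again except with probability $W^Ce^{-R}$. With (17), this proves the first claim.

For the second claim, take $n=\ell_0$ and cut $\epsilon^*$ into blocks of length $n_0$. By Lemma 2 each cut costs $C\ln W$. At most $|S|$ blocks differ from the true ones, and each costs $Cn_0\ln W$. Averaging gives $\Gamma(\ell_0)\le\Gamma(n_0)+O(1/\ln W)$. ∎

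The last step is an induction on scales. The use of Cartan's estimate in such inductions follows Refs. [14,17].

**Lemma 4.** *Suppose that $\mathbb P\{g([1,n])<-2an-b_0\}\le\ell_0^{-13}$ for all $n\le\ell_0$, and that $\mathbb P\{g_2([1,n_0])>-95an_0\}\le e^{-90}$. Then $\gamma(z)\le4a$ and $\gamma(z)\le\Gamma(\ell_0)+o(1)$.*

*Proof.* For a block of length $n_0$, the variable $\exp[80+(g_2+2\ln K)/(an_0)]$ has mean at most 1. Subadditivity and independence give, for every interval and every $b$,

$$\mathbb P\{g_2(I)>-80a|I|+b\}\le e^{81-b/(an_0)}.\tag{19}$$

Define $a_0=2a$ and

$$\ell_{k+1}=\ell_k\lfloor\ell_k^{1/2}\rfloor,\qquad b_{k+1}=\ell_k^{5/4},\qquad a_{k+1}=a_k+17b_k/\ell_k .$$

Then $\sum b_k/\ell_k=o(1)$ and $a_k\le4a$. Call an interval of length at most $\ell_k$ *bad* at level $k$ if it violates (15) with $(a_k,b_k)$. We claim that this has probability at most $\ell_k^{-12}$. The claim holds for $k=0$.

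Assume it for $k$, write $\ell=\ell_k$, and let $n\le\ell_{k+1}$. If $[1,n]$ contains no bad interval, Lemma 2 gives

$$g([1,n])\ge-a_{k+1}n-b_k.\tag{20}$$

There are at most $\ell^{5/2}$ candidate intervals $J$. Call $J$ *incurable* if, given the energies outside $J$, some bad interval exists with conditional probability one. This has probability at most $\ell^{5/2-12}$, and it is independent of whether $J$ is bad. So the probability that some $J$ is both bad and incurable is at most $\ell^{-19}$.

Suppose $J$ is not incurable. Some choice $\epsilon'$ of its energies then removes all bad intervals. For that choice (20) holds, and Lemma 2 gives $g\ge\hat g(J)-B$ with $B=C\ell\ln W$.

Apply (ii) to $\epsilon'-\zeta W(1,\dots,1)$, with $s\asymp W^{-2}$. Some $\zeta\in[-3,-2]$ gives a point $p$ where $g\ge\hat g(J)-CW^4B$. Apply (ii) again on the segments from $p$, and then (iii), with $\rho=W$ and $R=\ln^2\ell$. Except with conditional probability $4\ell e^{-R}$,

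$$g([1,n])\ge\hat g(J)-CRW^8B\ge-a_{k+1}n-b_{k+1},$$

where we used $\ell\ge W^{40}$. Summing over $J$ and using (19) proves the claim at level $k+1$. In particular, $\gamma\le4a$.

With probability at least $1-\ell_k^{-9}$, the chain $[1,\ell_{k+1}]$ contains no bad interval of level $k$. Lemma 2 therefore gives $\Gamma(\ell_{k+1})\le\Gamma(\ell_k)+17b_k/\ell_k$. Since $\Gamma(n)\to\min(\gamma,5a)=\gamma$, the lemma follows. ∎

Lemmas 1 and 3 supply the hypotheses of Lemma 4. Hence $\gamma(z)=\Gamma(n_0)+o(1)$. We average over the zone, use (14) and (5), and let $\kappa\to0$. This proves the theorem.

We now apply the result to the harmonic field $F=2V\cos\omega t$ of Ref. [3], with $V/W$ fixed. This field is admissible when $2V>W$, and its two sweep rates coincide.

Given $y_1=y\ge0$, the variable $x=\epsilon_1/W+\frac12$ is uniform on $[y,1]$. The events $y_0>y$ and $y_2>y$ are independent given $x$, with probabilities $(1-x-y)_+$ and $(x-2y)_+$. Integrating over $x$ gives

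$$\theta(y):=\mathbb P(\mathcal E\mid y)=1-\frac{(1-2y)_+^2-\frac13(1-3y)_+^3}{1-y}.$$

Differentiation shows that $\theta$ is nondecreasing, from $1/3$ to 1. Its mean is $13/18$. Equation (4) becomes

$$\frac1\Lambda=\int_0^1(1-y)\big[\theta(y)\sigma-\ln(1-e^{-\sigma})\big]dy,\qquad\sigma=\frac{2\pi}{\omega\sqrt{4V^2-W^2y^2}} .\tag{21}$$

The enhancement $\lambda/\lambda_0\sim\Lambda\ln W$ is thus unbounded.

The threshold $2V=W$ is sharp: for fixed $0<2V/W<1$ we have $\lambda=O(1/\ln W)$. In that case a positive fraction of the bonds $j\in3\mathbb Z$ satisfy $|d_j|\ge cW$ at all times. Put $B_{jk}=e^{2\eta t}\bar\psi_j\psi_k$ and $P_j=\sum_{k>j}|\psi_k|^2$. Equation (6) gives $\frac{d}{dt}(e^{2\eta t}P_j)=2\operatorname{Im}B_{j,j+1}$ and

$$d_jB_{j,j+1}=i\dot B_{j,j+1}+B_{jj}-B_{j+1,j+1}+B_{j,j+2}-B_{j-1,j+1}.$$

Divide by $d_j$ and integrate the imaginary part over a period. The diagonal terms drop out, the first term is integrated by parts, and the last two are bounded by (16). At each such bond this yields $\sup P_j\le CW^{-\mu}\sup P_{j-3}$. Since $P_j$ is nonincreasing in $j$, we get $\gamma\ge c\ln W$, and (5) gives the assertion.

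The integral (21) is continuous on $2V\ge W$ and diverges as $V\to\infty$. So an optimal amplitude exists, possibly at the threshold approached from above. The maximum $\Lambda_{\max}$ **increases strictly with $1/\omega$**, as we now show.

The derivative of the bracket in (21) with respect to $\sigma$ is $\theta-1/(e^\sigma-1)$, which increases strictly with $y$. Let $y_*$ be the point where it changes sign, or the appropriate endpoint if it does not. Lower $\Omega^2$ by a small $h$ and $(2V\omega)^2$ by $hy_*^2$. This preserves $2V\ge W$, raises $\sigma$ for $y<y_*$, and lowers it for $y>y_*$. The integral therefore decreases strictly. Its minimum over $V$ is continuous in $\Omega$, so this local decrease implies strict monotonicity.

Both limits are explicit. For large $\Omega$, the bracket in (21) lies between $-\ln\sigma$ and $-\ln\sigma+2\sigma$. The optimum then tends to $2V=W$, and

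$$\frac1{\Lambda_{\max}}=\frac12\ln\frac{2W\omega}{\pi}-\frac34+O\Big(\frac1{W\omega}\Big).$$

For $\Omega\to0$, the optimal $V\omega$ stays in a compact subset of $(0,\infty)$, so $\sigma$ becomes independent of $y$. The minimum is at $e^{\sigma}=31/13$, and

$$V\omega\to\frac{\pi}{\ln(31/13)},\qquad\Lambda_{\max}\to\frac{2}{\ln\frac{31}{18}+\frac{13}{18}\ln\frac{31}{13}}\approx1.71 .$$

This saturation occurs because a slow return sweep undoes the hops made in the forward sweep. An asymmetric waveform avoids it. Over all admissible waveforms,

$$2\big(e^{2\pi^2/W\omega}-1\big)\le\sup_f\Lambda\le e^{\,1+2\pi^2/W\omega}.\tag{22}$$

For the lower bound, let $f$ rise linearly through $[-1,1]$ during almost the whole period and fall back quickly. Admissibility is stable under small $C^1$ changes, so trigonometric polynomials suffice. In the sawtooth limit, $r_-\to1$ and $r_+^2\to e^{-2\pi^2/\Omega}$. Both maxima in (4) tend to $q_+$, so

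$$1/\Lambda\to-\tfrac12\ln\big(1-e^{-2\pi^2/\Omega}\big),$$

which gives the left inequality.

For the upper bound, put $\sigma=2\pi/\min(v_+,v_-)$. The sweeps must fit into one period, so $\int_{-1}^1\sigma\,dy\le4\pi^2/\Omega$. Equation (4) and Jensen's inequality give

$$\frac1\Lambda\ge\frac12\int_{-1}^1(1-|y|)e^{-\sigma}dy\ge e^{-1-2\pi^2/\Omega}.$$

Finally, the restriction to strong disorder can be lifted if the field may contain a fast harmonic.

**Corollary.** *Fix any disorder $W_0>0$. The supremum of $\lambda$ over smooth zero-mean fields of period $2\pi/\omega_0$ tends to infinity as $\omega_0\to0$.*

*Proof.* By (22), choose $f$ and $\Omega$ with $\Lambda$ as large as desired. Put $W=(W_0\Omega/\omega_0)^{1/2}$ and multiply all energies by $\nu=W/W_0$. The disorder becomes $W$, the frequency $\omega=\Omega/W$, and the hopping $\nu$. Choose $x$ so that the Bessel function satisfies $J_0(x)=1/\nu$, and apply the field

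$$Wf(\omega t)+xN\omega\cos N\omega t .$$

As in Refs. [1,2], a gauge transformation turns the second term into a hopping $\nu e^{\pm ix\sin N\omega t}$. This tends weakly to 1 as $N\to\infty$. The difference $X_N$ from the model (1), (3) is thus bounded and tends weakly to zero.

The resolvent $\mathcal R$ of a finite chain is compact, so $\|\mathcal RX_N\mathcal R\|\to0$. The perturbed resolvent equals $[1-(\mathcal RX_N)^2]^{-1}(\mathcal R-\mathcal RX_N\mathcal R)$. It converges to $\mathcal R$ in norm, uniformly in the energies and in $E$, for all lengths up to $\ell_0$.

Lemmas 1 and 3 give the hypotheses of Lemma 4 with room to spare. These hypotheses therefore hold for large $N$, and $\Gamma(\ell_0)$ converges. Beyond them, Lemmas 2 and 4 use only independence, analyticity, and the comparison of $A_I$ with $G_I$. With hopping $\nu$, the comparison factor is $O(\nu^3/\eta^2)=O(W^5)\le K$. Hence $1/\lambda\le1/\Lambda+O(\kappa)+o(1)$, and the corollary follows. ∎

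These results assume coherence over many periods and precise control of the waveform, which makes accelerated optical lattices a natural setting for them. In (21) and (22) the field is optimized after the limit (3) is taken. We have not determined the behavior of $\lambda$ for a purely harmonic field as $\omega\to0$ at fixed $W$. There crossings between distant sites matter, and Ref. [6] suggests growth as a power of $\ln(1/\omega)$.

In summary, we have obtained the limiting localization length of a strongly disordered, slowly driven chain in closed form. For harmonic driving, it establishes in this limit the enhancement, the optimal amplitude and the growth with $1/\omega$ observed in Ref. [3]. Shaping the waveform makes this growth exponential, with the sharp exponent in (22). With an additional fast harmonic, a uniform periodic field produces an arbitrarily long localization length at any strength of disorder.

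---

[1] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[2] M. Holthaus, G. H. Ristow, and D. W. Hone, Phys. Rev. Lett. **75**, 3914 (1995).

[3] D. F. Martinez and R. A. Molina, *Delocalization induced by low-frequency driving in disordered superlattices*, arXiv:cond-mat/0511202.

[4] D. F. Martinez and R. A. Molina, arXiv:cond-mat/0606510.

[5] H. Hatami, C. Danieli, J. D. Bodyfelt, and S. Flach, arXiv:1602.02476.

[6] K. Agarwal, S. Ganeshan, and R. N. Bhatt, arXiv:1704.07390.

[7] D. T. Liu, J. T. Chalker, V. Khemani, and S. L. Sondhi, arXiv:1809.09100.

[8] R. Ducatez and F. Huveneers, arXiv:1607.07353.

[9] Y. Gefen and D. J. Thouless, Phys. Rev. Lett. **59**, 1752 (1987).

[10] G. Blatter and D. A. Browne, Phys. Rev. B **37**, 3856 (1988).

[11] C. Zener, Proc. R. Soc. A **137**, 696 (1932). For repeated crossings see S. N. Shevchenko, S. Ashhab, and F. Nori, arXiv:0911.1917.

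[12] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[13] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[14] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[15] J. Bochi and N. Gourmelon, Math. Z. **263**, 221 (2009).

[16] B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 11.

[17] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton, 2005).
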